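\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Len}{\mathrm L}
\newcommand{\NN}{\mathsf N}
\newcommand{\TT}{\mathsf T}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the \L ojasiewicz--Simon inequality\\ for minimal networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
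\noindent We give an elementary proof of the \L ojasiewicz--Simon inequality of Pluda and Pozzetta for the length of planar networks. The argument extends to networks the classical comparison between an arc and its chord. It yields the optimal exponent $\frac12$ and an explicit constant, and it requires no closeness to a minimal network.\\
We deduce that minimal networks are stable for the motion by curvature under $C^1$-small regular perturbations, with an exponential rate of convergence.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{network} is a map $\Gamma:G\to\R^2$ from a finite connected graph, whose vertices will always have order one (\emph{endpoints}) or three (\emph{junctions}). It is \emph{regular} if its edges $\gamma^j$ are immersed and meet at angles of $\frac23\pi$, and \emph{minimal} if in addition they are straight, see Definition~\ref{def:network}. Minimal networks are the equilibria of the motion by curvature, the gradient flow of the length $\Len$.

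Pluda and Pozzetta \cite[Theorem 1.1]{PP} showed that every minimal network $\Gamma_*$ admits constants $C_{\rm LS},\sigma>0$ and $\theta\in(0,\frac12]$ for which
\begin{equation}\label{eq:LS}
|\Len(\Gamma)-\Len(\Gamma_*)|^{1-\theta}\le C_{\rm LS}\Big(\int_\Gamma k^2\de s\Big)^{\frac12}.
\end{equation}
Here $\Gamma$ is any regular network with the endpoints of $\Gamma_*$ and with $\sum_j\|\gamma^j-\gamma^j_*\|_{H^2}\le\sigma$, and $k$ is its curvature. Our purpose is to give a direct proof of this theorem, in the following stronger form.

\begin{teo}[cf.\ Theorem~\ref{thm:chord}]\label{thm:main}
Let $\Gamma_*:G\to\R^2$ be a minimal network. Every regular network $\Gamma:G\to\R^2$ of class $H^2$ with the same endpoints satisfies
\begin{equation}\label{eq:main}
0\le \Len(\Gamma)-\Len(\Gamma_*)\le \Len(\Gamma)\Big(\int_\Gamma|k|\de s\Big)^2\le \Len(\Gamma)^2\int_\Gamma k^2\de s .
\end{equation}
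In particular \eqref{eq:LS} holds for every $\sigma>0$, with $\theta=\frac12$ and $C_{\rm LS}=\Len(\Gamma_*)+\sigma$.
\end{teo}

The only earlier proof of \eqref{eq:LS} that we know is the one in \cite{PP}. It writes nearby networks as graphs over $\Gamma_*$, computes two variations of the length, and checks analyticity and a Fredholm property. It then applies an abstract theorem going back to Simon \cite{Simon} and Chill \cite{Chill}, which rests on \L ojasiewicz's inequality for analytic functions and leaves $\theta$ undetermined.

None of these steps is needed here. Our model is the classical fact that the chord of an arc of length $\ell$ and total curvature $K<\pi$ is at least $\ell\cos(K/2)$, see \cite{AR}: all the tangents lie within angle $K/2$ of one direction, and one projects onto it. On a regular network the unit tangent $\tau$ jumps at the junctions, but the complex number $\tau^6$ does not. If the total curvature is small, $\tau^6$ ranges in a short arc of the circle. The midpoint of this arc selects one direction for each edge, and these directions still form angles of $\frac23\pi$ at the junctions. The sum of the projections of the edges onto them therefore depends only on the endpoints, and \eqref{eq:main} follows.

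Both ingredients have appeared before. The continuity of the tangent angle modulo $\frac\pi3$ is used by Ilmanen, Neves and Schulze \cite[Section 3]{INS} to obtain monotonicity formulas. The summation of projections underlies Maxwell's formula for the length of a Steiner tree \cite{GP,IT}, and also the calibration by which Pluda and Pozzetta proved the first inequality in \eqref{eq:main} in \cite[Corollary 2.10]{PPcal}. What we add is that an approximate calibration can be built from the \emph{curved} network $\Gamma$, with an error quadratic in its total curvature.

\medskip

In \cite{PP}, inequality \eqref{eq:LS} is derived from a version for networks with no angle condition \cite[Theorem 3.13]{PP}. We recover that version too, with $\theta=\frac12$, see Theorem~\ref{thm:angles} and Corollary~\ref{cor:chart}. We also reprove the main application, the stability theorem \cite[Theorem 1.2]{PP}. Closeness in $H^2$ is relaxed to closeness in $C^1$, and we obtain a rate.

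\begin{teo}[cf.\ Section~\ref{sec:stability}]\label{thm:stability}
For every minimal network $\Gamma_*:G\to\R^2$ there is $\delta>0$ with the following property. Let $\Gamma_0:G\to\R^2$ be a regular network of class $H^2$ with the same endpoints and with $\sum_j\|\gamma^j_0-\gamma^j_*\|_{C^1}\le\delta$. Then its motion by curvature $\Gamma_t$ is defined for all $t\ge0$. Parametrized with constant speed, $\Gamma_t$ converges exponentially fast in every $C^n$ to a minimal network $\Gamma_\infty$, and $\Len(\Gamma_\infty)=\Len(\Gamma_*)$. If $\Gamma_*$ is embedded, so are $\Gamma_t$ and $\Gamma_\infty$.
\end{teo}

The proofs of the inequalities use no result from the literature. The proof of Theorem~\ref{thm:stability} relies, as does the one in \cite{PP}, on the general existence and regularity theory of the flow, which we recall in Theorem~\ref{thm:flow}.

\medskip

We close with some related work. The flow near an equilibrium was first studied by Kinderlehrer and Liu \cite{KL}. Garcke, Kohsaka and \v Sev\v covi\v c \cite{GKS} proved exponential stability by energy estimates for a triod meeting the boundary of a domain orthogonally. The functional analytic method has also been applied to blowups \cite{PPblow} and to anisotropic energies \cite{GNP}, whereas our argument is tailored to the Euclidean length in the plane. Finally, \cite[Section 6]{PP} constructs a flow in which an edge collapses in infinite time. That example is independent of \eqref{eq:LS} and we do not reprove it, but our inequality applies to it, see Remark~\ref{rem:degenerate}.

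\bigskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:loja} we prove Theorem~\ref{thm:main} and then remove the angle condition. Section~\ref{sec:stability} contains the proof of Theorem~\ref{thm:stability}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Networks}

We identify $\R^2$ with $\mathbb C$ and write $\scal{\cdot,\cdot}$ for the real scalar product. An immersion $\gamma:[0,1]\to\R^2$ of class $H^2$ has arclength element $\mathrm ds=|\partial_x\gamma|\de x$, unit tangent $\tau=\partial_s\gamma$, normal $\nu=\ii\tau$, and curvature $k$ defined by $\partial_s\tau=k\nu$.

\begin{defn}
A \emph{graph} $G$ is a connected space obtained from $N$ edges $[0,1]\times\{j\}$, $j=1,\dots,N$, by identifying some of their ends $(a,j)$, where $a\in\{0,1\}$. A \emph{vertex} is an equivalence class of ends. We assume that each vertex consists of one end (an \emph{endpoint}) or of three (a \emph{junction}). The set of junctions is denoted by $J_G$.
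\end{defn}

\begin{defn}\label{def:network}
A \emph{network} is a continuous map $\Gamma:G\to\R^2$ whose restrictions $\gamma^j$ to the edges are of class $C^1$. Its length is $\Len(\Gamma):=\sum_j\int_0^1|\partial_x\gamma^j|\de x$. Two networks on $G$ \emph{have the same endpoints} if they agree at every endpoint of $G$.

We call $\Gamma$ a \emph{triple junctions network} if each $\gamma^j$ is an immersion. In this case the \emph{inner tangents} at $m\in J_G$ are the vectors $(-1)^a\tau^j(a)$ with $(a,j)\in m$, and we denote their sum by
\[
b_m:=\sum_{(a,j)\in m}(-1)^a\tau^j(a).
\]
Such a network is \emph{regular} if $b_m=0$ for all $m\in J_G$. It is \emph{minimal} if it is regular and each $\gamma^j$ is affine.
\end{defn}

Three unit vectors have sum zero exactly when they form angles of $\frac23\pi$, that is, when they are the three cube roots of one unit complex number. So these are the notions of \cite{PP}, except that we allow self-intersections. We abbreviate $\int_\Gamma f\de s:=\sum_j\int_0^1f^j|\partial_x\gamma^j|\de x$, and a subscript $*$ marks the quantities attached to $\Gamma_*$.

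\subsection{Motion by curvature}

A \emph{motion by curvature} is a family of regular networks $\Gamma_t:G\to\R^2$ with fixed endpoints such that, on each edge,
\begin{equation}\label{eq:flow}
\partial_t\gamma=k\nu+\lambda\tau
\end{equation}
for some function $\lambda$. The following known facts are used only in Section~\ref{sec:stability}.

\begin{teo}\label{thm:flow}
Every regular network of class $H^2$ is the initial datum of a maximal motion by curvature $(\Gamma_t)_{t\in[0,T)}$, unique up to reparametrization. With the edges parametrized with constant speed, the following hold.
\begin{enumerate}
\item[(i)] Each $t\mapsto\gamma^j_t$ is continuous from $[0,T)$ to $C^1([0,1])$, and $\gamma^j_t(x)$ is smooth on $(0,T)\times[0,1]$.
\item[(ii)] If $\int_{\Gamma_t}k^2\de s$ and the reciprocals of the lengths of the edges stay bounded as $t\to T$, then $T=+\infty$.
\item[(iii)] In the situation of {\rm(ii)}, $\sup_{t\ge2}\|\partial_s^nk\|_{L^\infty(\Gamma_t)}<+\infty$ for every $n$.
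\end{enumerate}
\end{teo}

For existence, uniqueness, (i) and (ii), see \cite[Theorems 1.1 and 1.2]{GMP}. Item (iii) is the parabolic smoothing estimate of \cite[Section 3]{MNT} and \cite[Section 4]{MNPS}, applied on time intervals of a fixed length.

\section{\L ojasiewicz--Simon inequalities}\label{sec:loja}

\subsection{Balanced direction fields}

\begin{defn}
A \emph{direction field} on $G$ is a family $\tau=(\tau^1,\dots,\tau^N)$ of maps $\tau^j:[0,1]\to\mathbb S^1$ of class $H^1$. It is \emph{constant} if each $\tau^j$ is constant. It is \emph{balanced} if $\sum_{(a,j)\in m}(-1)^a\tau^j(a)=0$ for every $m\in J_G$. Its \emph{total turning} is $\sum_j\int_0^1|\partial_x\tau^j|\de x$.
\end{defn}

The unit tangents of a regular network $\Gamma$ of class $H^2$ form a balanced direction field with total turning $\int_\Gamma|k|\de s$.

\begin{lemma}\label{lem:straight}
Let $\tau$ be a balanced direction field with total turning $K<\frac\pi3$. Then there is a constant balanced direction field $\xi$ such that $\scal{\xi^j,\tau^j(x)}\ge\cos(K/2)$ for all $j$ and $x$.
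\end{lemma}

\begin{proof}
At a junction the three vectors $(-1)^a\tau^j(a)$ have the same cube, so the three vectors $\tau^j(a)$ have the same sixth power. Hence $\tau^6$ is a continuous map from $G$ to $\mathbb S^1$. Its image is compact, connected, and of length at most $6K<2\pi$, so it is an arc, possibly a single point. If $z$ is the midpoint of this arc, then
\[
\tau^6=z\,e^{6\ii\vartheta}\qquad\text{for a continuous function }\vartheta:G\to[-K/2,K/2].
\]
Set $\xi^j:=e^{-\ii\vartheta}\tau^j$. This map is continuous on $[0,1]$ and $(\xi^j)^6=z$, so it is constant. At a junction $m$ all three vectors have been rotated by the same angle $-\vartheta(m)$, so $\xi$ is balanced. Finally $\scal{\xi^j,\tau^j}=\cos\vartheta\ge\cos(K/2)$.
\end{proof}

\begin{lemma}\label{lem:project}
Let $\xi$ be a constant balanced direction field, and let $\Gamma,\widetilde\Gamma:G\to\R^2$ be networks with the same endpoints. Then
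\[
\sum_j\int_0^1\scal{\xi^j,\partial_x\gamma^j}\de x\le\Len(\widetilde\Gamma).
\]
\end{lemma}

\begin{proof}
Integrating and collecting the terms at each vertex $v$, we see that the left hand side equals
\[
\sum_j\scal{\xi^j,\gamma^j(1)-\gamma^j(0)}=-\sum_v\Big\langle\sum_{(a,j)\in v}(-1)^a\xi^j,\ \Gamma(v)\Big\rangle .
\]
The junctions contribute zero. So this quantity does not change when $\Gamma$ is replaced by $\widetilde\Gamma$, and $\scal{\xi^j,\partial_x\widetilde\gamma^j}\le|\partial_x\widetilde\gamma^j|$ gives the claim.
\end{proof}

\subsection{The inequality for regular networks}

\begin{teo}\label{thm:chord}
Let $\Gamma:G\to\R^2$ be a regular network of class $H^2$, and let $\widetilde\Gamma:G\to\R^2$ be any network with the same endpoints. Then
\[
\Len(\Gamma)-\Len(\widetilde\Gamma)\le\Len(\Gamma)\Big(\int_\Gamma|k|\de s\Big)^2 .
\]
\end{teo}

\begin{proof}
Let $K:=\int_\Gamma|k|\de s$. If $K\ge1$ there is nothing to prove. Otherwise $K<\frac\pi3$, and Lemma~\ref{lem:straight} applies to the unit tangents of $\Gamma$. With the resulting field $\xi$, Lemma~\ref{lem:project} gives
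\[
\Len(\widetilde\Gamma)\ge\int_\Gamma\scal{\xi,\tau}\de s\ge\Len(\Gamma)\cos(K/2)\ge\Len(\Gamma)(1-K^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Gamma_*$ has zero curvature, Theorem~\ref{thm:chord} for the pair $(\Gamma_*,\Gamma)$ is the first inequality in \eqref{eq:main}. For the pair $(\Gamma,\Gamma_*)$ it is the second. The third is the Cauchy--Schwarz inequality. To obtain \eqref{eq:LS}, take square roots and use $\Len(\Gamma)\le\Len(\Gamma_*)+\sum_j\|\partial_x\gamma^j-\partial_x\gamma_*^j\|_{L^1}\le\Len(\Gamma_*)+\sigma$.
\end{proof}

\begin{rem}[Optimality of the exponent]
Replace $\gamma^1_*$ by $\gamma^1_*+\eps\varphi\nu_*^1$, where $0\ne\varphi\in C_c^\infty(0,1)$. The resulting network $\Gamma$ is regular, and both $\Len(\Gamma)-\Len(\Gamma_*)$ and $\int_\Gamma k^2\de s$ are comparable to $\eps^2$ as $\eps\to0$. Hence \eqref{eq:LS} fails for every $\theta>\frac12$, at every minimal network.
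\end{rem}

\begin{rem}[Degenerate networks]\label{rem:degenerate}
In Theorem~\ref{thm:chord} some edges of $\widetilde\Gamma$ may be constant maps. Thus the upper bounds in \eqref{eq:main} remain true with $\Len(\Gamma_*)$ replaced by the infimum of the length over all networks on $G$ with the given endpoints, even if that infimum is attained only by collapsing edges. In particular they hold along the flow of \cite[Section 6]{PP}, with its degenerate limit in the role of $\Gamma_*$.
\end{rem}

\subsection{The inequality for triple junctions networks}

A wrong angle at a junction can be treated as curvature concentrated there.

\begin{teo}\label{thm:angles}
Let $\Gamma:G\to\R^2$ be a triple junctions network of class $H^2$, and let $\widetilde\Gamma:G\to\R^2$ be any network with the same endpoints. Then
\[
\Len(\Gamma)-\Len(\widetilde\Gamma)\le\Len(\Gamma)\Big(\int_\Gamma|k|\de s+7\sum_{m\in J_G}|b_m|\Big)^2 .
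\]
\end{teo}

\begin{proof}
Let $\eta_1,\eta_2,\eta_3$ be the inner tangents at a junction $m$, and let $\phi\in[0,\pi]$ be the angle between $\eta_1$ and $\eta_2$. The function $2\cos(\phi/2)-1$ is concave on $[0,\pi]$, equals $1$ at $0$, and vanishes at $\frac{2\pi}3$. Therefore
\[
\tfrac3{2\pi}\,\big|\phi-\tfrac{2\pi}3\big|\le|2\cos(\phi/2)-1|=\big||\eta_1+\eta_2|-|\eta_3|\big|\le|b_m|.
\]
So a rotation by at most $\frac{2\pi}3|b_m|$ takes $\eta_2$ to a vector $\eta_2'$ forming an angle of $\frac{2\pi}3$ with $\eta_1$. Then $\eta_3':=-\eta_1-\eta_2'$ is a unit vector, and $|\eta_3-\eta_3'|\le(1+\frac{2\pi}3)|b_m|$. The shortest arcs of $\mathbb S^1$ from $\eta_2$ to $\eta_2'$ and from $\eta_3$ to $\eta_3'$ thus have total length at most
\[
\big(\tfrac{2\pi}3+\tfrac\pi2(1+\tfrac{2\pi}3)\big)|b_m|\le7|b_m|.
\]

At every junction, prolong the corresponding paths $\tau^j$ at their ends $(a,j)$ by these arcs multiplied by $(-1)^a$, and reparametrize on $[0,1]$. We obtain a balanced direction field $\widehat\tau$ with total turning $K\le\int_\Gamma|k|\de s+7\sum_m|b_m|$, and every value of $\tau^j$ is a value of $\widehat\tau^j$. If $K\ge1$ the claim is trivial. If $K<1$, Lemma~\ref{lem:straight} applied to $\widehat\tau$ gives a constant balanced field $\xi$ with $\scal{\xi^j,\tau^j}\ge\cos(K/2)$, and Lemma~\ref{lem:project} yields $\Len(\widetilde\Gamma)\ge\Len(\Gamma)(1-K^2)$ as before.
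\end{proof}

It remains to translate this into the coordinates in which \cite[Theorem 3.13]{PP} is stated. Fix a minimal network $\Gamma_*$. Let $V$ be the space of all $X\in[H^2(0,1)]^N$ such that $\sum_{(a,j)\in v}(-1)^aX^j(a)=0$ at every vertex $v$. Let $Z$ be its completion for the norm
\[
\|X\|_Z^2:=\sum_j\big(\|X^j\|_{L^2}^2+|X^j(0)|^2+|X^j(1)|^2\big).
\]
Let $\TT:V\to[H^2(0,1)]^N$ be any linear map, bounded both from $H^2$ to $H^2$ and from $L^2$ to $L^2$, such that for every $X\in V$ the vector field
\[
Y_X^j:=X^j\nu_*^j+(\TT X)^j\tau_*^j
\]
is continuous on $G$ and vanishes at the endpoints. The adapted tangent functions of \cite[Definition 3.6]{PP} are one such choice. There $(\TT X)^j(x)$ is a combination of the values $X^l(x)$ and $X^l(1-x)$ with fixed smooth coefficients, chosen so that $Y_X$ has these two properties. Define $\mathbf L(\NN):=\Len(\Gamma_*+Y_\NN)$ for $\NN\in V$.

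\begin{cor}\label{cor:chart}
There are $C,r>0$ such that every $\NN\in V$ with $\|\NN\|_{H^2}<r$ satisfies
\[
|\mathbf L(\NN)-\Len(\Gamma_*)|^{\frac12}\le C\,\|\delta\mathbf L(\NN)\|_{Z^\star}.
\]
\end{cor}

\begin{proof}
The constants $C$ depend only on $\Gamma_*$ and $\TT$. For small $r$, the map $\Gamma:=\Gamma_*+Y_\NN$ is a triple junctions network with $\Len(\Gamma)\le C$ and $|\nu^j-\nu^j_*|\le Cr$. Set $A:=\|\delta\mathbf L(\NN)\|_{Z^\star}$ and $h^j:=k^j|\partial_x\gamma^j|$. Theorem~\ref{thm:chord} gives $\Len(\Gamma)\ge\Len(\Gamma_*)$. By Theorem~\ref{thm:angles}, it then suffices to bound $\|h\|_{L^2}$ and $B:=(\sum_m|b_m|^2)^{1/2}$ by $CA$. Integration by parts gives
\[
\delta\mathbf L(\NN)[X]=\sum_j\int_0^1\scal{\tau^j,\partial_xY^j_X}\de x=-\sum_{m\in J_G}\scal{b_m,Y_X(m)}-\sum_j\int_0^1h^j\scal{\nu^j,Y^j_X}\de x.
\]
Note that $Y_X(m)$ is determined by its three normal components $X^j(a)$, because the normals of $\Gamma_*$ at $m$ span the plane.

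First let $X\in[C_c^\infty(0,1)]^N$. Then $Y_X(m)=0$ and $\scal{\nu^j,Y^j_X}=X^j+\scal{\nu^j-\nu^j_*,Y^j_X}$, so
\[
|\scal{h,X}_{L^2}|\le\big(A+Cr\|h\|_{L^2}\big)\|X\|_{L^2}.
\]
For small $r$ this implies $\|h\|_{L^2}\le2A$.

Next let $X$ be affine on each edge, zero at the endpoints, and such that $X^j(a)=\scal{b_m,\nu^j_*}$ for $(a,j)\in m\in J_G$. Since $\Gamma_*$ is regular, $X\in V$. Moreover $Y_X(m)=b_m$ and $\|X\|_Z\le CB$. Hence $B^2\le A\|X\|_Z+\|h\|_{L^2}\|Y_X\|_{L^2}\le CAB$.
\end{proof}

\section{Stability and convergence}\label{sec:stability}

Since \eqref{eq:main} holds for all regular networks, we need not keep the flow in a coordinate neighborhood of $\Gamma_*$. It is enough to control the tangent angle and the positions of the junctions.

Let $\Gamma_t$ be as in Theorem~\ref{thm:flow}. Assume that each $\tau^j_0$ forms with $\tau^j_*$ an angle at most $\eps$, where $\eps\le\frac1{100N}$. Write $\tau^j_t=e^{\ii\vartheta^j}\tau_*^j$, with $\vartheta^j$ continuous in $(t,x)$ and $|\vartheta^j|\le\eps$ at $t=0$. As in Lemma~\ref{lem:straight}, $\tau_t^6$ and $\tau_*^6$ are continuous on $G$, so the three values of $\vartheta$ at a junction differ by multiples of $\frac\pi3$. These differences are continuous in time and initially at most $2\eps$ in modulus, so they vanish. Thus $\vartheta$ is continuous on $G$ at every time.

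For $t>0$ we set
\[
E:=\int_{\Gamma_t}k^2\de s,\qquad Q:=\int_{\Gamma_t}\big(k^2+(\partial_sk)^2\big)\de s,\qquad\mu:=\max_{\Gamma_t}|k|,
\]
and we write $[f]:=\sum_j(f^j(1)-f^j(0))$ for boundary terms. The identities in the next lemma are known, compare \cite[Section 3]{INS} and \cite[Section 3]{MNT}. We include their derivation.

\begin{lemma}\label{lem:evolution}
For $t\in(0,T)$ we have $|\vartheta|\le\eps$, every vertex moves with speed at most $\sqrt2\,\mu$, and
\begin{equation}\label{eq:evolution}
\frac{\mathrm d}{\mathrm dt}\Len(\Gamma_t)=-E,\qquad E'=2E-2Q+\int_{\Gamma_t}k^4\de s-[\lambda k^2].
\end{equation}
\end{lemma}

\begin{proof}
At the endpoints $k=\lambda=0$. At a junction with velocity $w$ we have $k^j=\scal{w,\nu^j}$ and $\lambda^j=\scal{w,\tau^j}$. By the angle condition, the squares of the three curvatures add up to $\frac32|w|^2$, whence $|w|\le\sqrt2\,\mu$. Moreover $b_m=0$ implies
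\begin{equation}\label{eq:boundary}
[fk]=[f\lambda]=0\qquad\text{for every continuous }f:G\to\R.
\end{equation}

Differentiating \eqref{eq:flow} in $x$ gives $\partial_t\partial_x\gamma=\big(\partial_s\lambda-k^2+\ii(\partial_sk+\lambda k)\big)\partial_x\gamma$. Since $k=\partial_s\vartheta$, it follows that
\[
\partial_t(\mathrm ds)=(\partial_s\lambda-k^2)\de s,\qquad\partial_t\vartheta=\partial_sk+\lambda k,\qquad\partial_tk=\partial_s^2k+\lambda\partial_sk+k^3 .
\]
For a smooth function $\Phi$, integration by parts now yields
\[
\frac{\mathrm d}{\mathrm dt}\int_{\Gamma_t}\Phi(\vartheta)\de s=[\Phi'(\vartheta)k+\Phi(\vartheta)\lambda]-\int_{\Gamma_t}\big(\Phi''(\vartheta)+\Phi(\vartheta)\big)k^2\de s,
\]
and the boundary term vanishes by \eqref{eq:boundary}. The choice $\Phi=1$ gives the first identity in \eqref{eq:evolution}. The choice $\Phi(\vartheta)=\vartheta^{2n}$ shows that $\|\vartheta\|_{L^{2n}(\Gamma_t)}$ is nonincreasing on $[0,T)$, and letting $n\to\infty$ we get $|\vartheta|\le\eps$. In the same way
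\[
E'=-2\int_{\Gamma_t}(\partial_sk)^2\de s+\int_{\Gamma_t}k^4\de s+[2k\partial_sk+\lambda k^2].
\]
The last term equals $2[k\,\partial_t\vartheta]-[\lambda k^2]$, and $[k\,\partial_t\vartheta]=0$ by \eqref{eq:boundary}.
\end{proof}

\begin{lemma}\label{lem:energy}
At any positive time at which all edges have length at least $1$,
\[
\mu^2\le3\sqrt{EQ}\qquad\text{and}\qquad E'\le2E-Q.
\]
\end{lemma}

\begin{proof}
Each edge contains a point where $k^2\le E$. Hence $\mu^2\le E+2\int_{\Gamma_t}|k\,\partial_sk|\de s\le3\sqrt{EQ}$.

Next we show that $\mu^3\le16\eps Q$. We may assume $\mu>0$. Since $\rho:=\mu^2/(4Q)<1$, some edge contains an arc of length $\rho$ on which $|k|$ attains the value $\mu$. On this arc $k$ oscillates by at most $\sqrt{\rho Q}=\mu/2$, so it has a sign and $|k|\ge\mu/2$. Integrating $k=\partial_s\vartheta$ along the arc gives $\rho\mu/2\le2\eps$, as desired.

By Lemma~\ref{lem:evolution} we have $|[\lambda k^2]|\le3N\mu^3$. Also
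\[
\int_{\Gamma_t}k^4\de s=[\vartheta k^3]-3\int_{\Gamma_t}\vartheta k^2\partial_sk\de s\le2N\eps\mu^3+\frac12\int_{\Gamma_t}k^4\de s+\frac92\eps^2Q,
\]
so that $\int_{\Gamma_t}k^4\de s\le N\mu^3+\eps Q$. The last two terms in \eqref{eq:evolution} therefore add up to at most $(64N+1)\eps Q\le Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
After a parabolic rescaling, we may assume that all edges of $\Gamma_*$ have length at least $3$. The constants $C$ depend only on $\Gamma_*$. We take $\delta<\frac14$ so small that the assumption on the initial angle holds with $\eps=C\delta$.

\medskip
\emph{Step 1: decay of the length.} Let $D(t):=\Len(\Gamma_t)-\Len(\Gamma_*)$ and $c:=\frac12(\Len(\Gamma_*)+1)^{-2}$. We have $D(0)\le\delta$ and $D'=-E$. Hence $\Len(\Gamma_t)\le\Len(\Gamma_*)+1$, and Theorem~\ref{thm:main} gives $0\le2cD\le E$. It follows that $(e^{ct}D)'\le-\frac12e^{ct}E$, and so
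\begin{equation}\label{eq:decay}
D(t)\le\delta e^{-ct},\qquad\int_0^Te^{ct}E\de t\le2\delta .
\end{equation}

\emph{Step 2: global existence.} Let $S\in(0,T]$ be maximal such that $|\Gamma_t(m)-\Gamma_*(m)|\le1$ for all $t<S$ and $m\in J_G$. On $(0,S)$ all edges have length at least $1$. With $g(t):=e^{ct}-1$, Lemma~\ref{lem:energy} gives
\[
(gE)'+gQ\le3e^{ct}E.
\]
Since $E$ is integrable near $0$, we have $g(t_n)E(t_n)\to0$ along some sequence $t_n\to0^+$. Integrating from $t_n$ and using \eqref{eq:decay}, we find
\begin{equation}\label{eq:weighted}
g(t)E(t)+\int_0^tgQ\de u\le6\delta\qquad\text{for }t\in(0,S).
\end{equation}
By the two lemmas, a junction $m$ moves with speed at most $\sqrt6\,(EQ)^{1/4}$. For $t\in[0,S)$, H\"older's inequality then yields
\begin{equation}\label{eq:travel}
\int_t^S|\partial_u\Gamma_u(m)|\de u\le\sqrt6\,\Big(\int_0^Se^{cu}E\de u\Big)^{\frac14}\Big(\int_0^SgQ\de u\Big)^{\frac14}\Big(\int_t^\infty\frac{\mathrm du}{\sqrt{e^{cu}g(u)}}\Big)^{\frac12}\le C\sqrt\delta\,e^{-ct/2},
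\end{equation}
because the last integral equals $\frac2c\big(1-\sqrt{1-e^{-ct}}\big)\le\frac2ce^{-ct}$.

Thus on $[0,S)$ the junctions stay within $\delta+C\sqrt\delta$ of those of $\Gamma_*$. For small $\delta$ this is less than $\frac12$, which forces $S=T$. The lengths of the edges are then at least $1$ up to time $T$, and $E\le6\delta/g$ by \eqref{eq:weighted}. Theorem~\ref{thm:flow}(ii) gives $T=+\infty$.

\medskip
\emph{Step 3: convergence.} By \eqref{eq:travel} each vertex converges exponentially fast. Let $\Gamma_\infty$ be the network with affine edges joining the limit vertices. Its edges have length at least $1$.

The lengths $\ell^j_t$ of the edges of $\Gamma_t$ lie in $[1,\Len(\Gamma_*)+1]$, the quantity $E$ decays exponentially, and all derivatives of $k$ are bounded for $t\ge2$ by Theorem~\ref{thm:flow}(iii). By interpolation, each $\|\partial_s^nk\|_{L^\infty}$ decays exponentially. So does
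\[
\partial_x^{n+2}(\gamma^j_t-\gamma^j_\infty)=(\ell^j_t)^{n+2}\,\partial_s^n(k\nu),\qquad n\ge0 .
\]
Together with the convergence of the vertices, this shows that $\gamma^j_t\to\gamma^j_\infty$ exponentially fast in every $C^n$. The angle condition passes to the limit, so $\Gamma_\infty$ is minimal, and $\Len(\Gamma_\infty)=\Len(\Gamma_*)$ by \eqref{eq:decay}.

Finally, at all times $|\vartheta|\le C\delta$ and the vertices are within $C\sqrt\delta$ of those of $\Gamma_*$. Since the edges have constant speed, this gives $\|\gamma^j_t-\gamma^j_*\|_{C^1}\le C\sqrt\delta$ for all $t\in[0,+\infty]$. Embeddedness is an open condition in $C^1$ among regular networks, so the last assertion holds for small $\delta$.
\end{proof}

\begin{rem}
Suppose that a motion by curvature converges in $C^1$ to a minimal network along a sequence $t_n\to+\infty$. Theorem~\ref{thm:stability}, applied from a large time $t_n$, shows that the whole flow converges to that network, smoothly and exponentially fast, up to reparametrization. This recovers \cite[Theorem 5.3]{PP}.
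\end{rem}

\end{document}
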